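\documentclass[leqno]{amsart}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}

\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\scru}{\mathscr{U}}
\newcommand{\scrv}{\mathscr{V}}
\newcommand{\scrw}{\mathscr{W}}
\newcommand{\scro}{\mathscr{O}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\holim}{\operatorname{holim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The measure homology of locally simply connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

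\subjclass[2020]{55N35, 55N05, 55Q52}
\keywords{measure homology, Milnor-Thurston homology, \v{C}ech homology, infinite sum, bounded cohomology, Hawaiian earring}


\begin{abstract}
In this paper, we show that the Milnor-Thurston (measure) homology of every locally simply connected metrizable space is its real \v{C}ech homology with compact supports. The proof carries the telescoping homotopy of the infinitary $n$-cube shuffle over to measure chains. We also give a negative answer to the question of whether singular homology embeds in measure homology for the natural wild spaces: it fails to do so for the Hawaiian earring of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Measure homology, or Milnor-Thurston homology, is the variant of real singular homology in which a chain is a compactly supported signed measure on the space of singular simplices. It first appeared in Thurston's computation of the simplicial volume of hyperbolic manifolds \cite{Thurston}. Finite chains are measures, so there is a canonical homomorphism $\iota:H_q(X)\to\mch_q(X)$ from real singular homology to measure homology. For CW-complexes, $\iota$ is an isomorphism \cite{Hansen,Zastrow} and even an isometry \cite{Loh}. In this paper, we study $\mch_q(X)$ for spaces in which infinite sums of cycles matter. The basic example is the $n$-dimensional Hawaiian earring $\bbh_n$, which for $n\geq 2$ has non-zero singular homology in arbitrarily high degrees \cite{BarrattMilnor}.

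In \cite{Zastrow}, Zastrow shows that $\iota$ need not be an isomorphism outside the class of CW-complexes. Przewocki \cite{Przewocki} suggests that measure homology may suit wild spaces such as $\bbh_1$ better than singular homology does. He computes it for the Warsaw circle and finds that it does not detect the circular shape. Przewocki and Zastrow \cite{PZ} treat degree zero. There $\iota$ is bijective for Peano continua and injective whenever path components are Borel sets, but it is not injective in general. Most recently, Kuessner, Przewocki, and Zastrow \cite{KPZ} ask whether $\iota$ remains injective for more natural spaces, and they prove that it does for certain ``mildly wild'' spaces with countable fundamental group.

Our aims are to (1) determine the measure homology, in all degrees, of every locally simply connected metrizable space, (2) answer the injectivity question negatively, with Peano continua as counterexamples, and (3) show that local simple connectivity cannot be weakened to local path connectivity in (1).

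We say that $X$ is \textit{locally simply connected}, or $LC^1$, if every neighborhood $U$ of any point $x$ contains a neighborhood $V$ of $x$ such that all maps $S^0\to V$ and $S^1\to V$ are null-homotopic in $U$. We write $\check{H}^c_q(X)=\varinjlim_K\check{H}_q(K)$, where $K$ ranges over the compact subsets of $X$ and $\check H$ is real \v{C}ech homology. For compact $X$, this is just $\check{H}_q(X)$. For metrizable $X$, we construct a natural homomorphism $\Psi:\mch_q(X)\to \check{H}^c_q(X)$ in Section \ref{sectionfinite}. Our main result is the following.

\begin{theorem}[Measure-\v{C}ech Comparison]\label{maintheorem}
If $X$ is metrizable and locally simply connected, then $\Psi:\mch_q(X)\to\check{H}^c_q(X)$ is an isomorphism for all $q\geq 0$.
\end{theorem}

No compactness, completeness, separability, or dimension hypothesis is needed. For the earrings we obtain the following.

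\begin{theorem}\label{earringtheorem}
For no $n\geq 1$ is $\iota:H_{\ast}(\bbh_n)\to\mch_{\ast}(\bbh_n)$ injective. More precisely:
\begin{enumerate}
\item $\iota:H_1(\bbh_1)\to \mch_1(\bbh_1)$ has non-trivial kernel.
\item $\mch_2(\bbh_1)\neq 0$, although $H_2(\bbh_1)=\check{H}_2(\bbh_1)=0$.
\item If $n\geq 2$, then $\mch_n(\bbh_n)\cong\bbr^{\bbn}$ and $\mch_q(\bbh_n)=0$ for $q\neq 0,n$. Hence $\iota$ vanishes on all of the Barratt-Milnor classes of degree greater than $n$.
\end{enumerate}
\end{theorem}

What makes Theorem \ref{maintheorem} difficult is that nothing is assumed about small cycles of degree $2$ or more. The classical comparison of singular and \v{C}ech homology in degree $q$ requires local homological connectivity up to degree $q$ \cite{Mardesic}, and the singular analogue of our theorem is false for $\bbh_2$. Small cycles must therefore be filled by infinite chains. Such a chain has to satisfy two conditions at once: finite total variation and compact support. Gromov's vanishing theorem for simply connected spaces provides the first, but not the second.

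We obtain both from the method of Brazas' infinitary $n$-cube shuffle \cite[Lemma 4.6]{Brazas}, which simplifies an argument of Eda and Kawamura \cite{EK}. There, each of infinitely many homotopies is a rearrangement of the domain. It splits off one piece of a map without enlarging the image of the remainder. The remainders shrink, and so the homotopies can be glued. We follow the same plan with chain homotopies. The commutativity of higher homotopy groups enters through Gromov's theorem, which we apply only to a fixed sequence of polyhedra that serve as domains. The resulting chain homotopies reduce the mass of a cycle without leaving a prescribed small open set. We apply them at smaller and smaller scales and add up the results. As in \cite{Brazas}, the proof divides into a \textit{finite case}, involving finitely many open covers, and an \textit{infinite case}, in which the gluing takes place.

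In Section \ref{sectionprelim}, we fix notation and prove the ``mass shrinking Lemma'' (Lemma \ref{shrinkinglemma}). In Section \ref{sectionfinite}, we define $\Psi$ and extend mass shrinking from one open set to a finite family of them. In Section \ref{sectioninfinite}, we carry out the gluing and prove Theorem \ref{maintheorem}. Section \ref{sectionwild} contains the proofs of the first two parts of Theorem \ref{earringtheorem}. In Section \ref{sectionconsequences}, we derive the third part and other consequences. For instance, a shrinking wedge of finite connected polyhedra satisfies the conclusion of Theorem \ref{maintheorem} if and only if all but finitely many of the summands are simply connected (Corollary \ref{wedgecor}).

\section{Preliminary definitions and mass shrinking}\label{sectionprelim}

All spaces are metrizable and all coefficients are real unless otherwise indicated. We write $d$ for a chosen metric, $B(x,\epsilon)$ for an open ball, and $I=[0,1]$. For compact $M$, the space $\Map(M,X)$ of maps $M\to X$ carries the supremum metric, and $S_q(X)=\Map(\Delta^q,X)$. The face inclusions are denoted $d^i:\Delta^{q-1}\to\Delta^q$. The following elementary fact is used several times.
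\begin{equation}\label{compactfact}
\parbox{0.85\textwidth}{If $K,L_1,L_2,\dots$ are compact subsets of a metric space and $L_i$ lies within distance $\epsilon_i$ of $K$, where $\epsilon_i\to 0$, then $K\cup\bigcup_iL_i$ is compact.}
\end{equation}

\begin{definition}
A \textit{measure $q$-chain} in $X$ is a finite signed Borel measure $\mu$ on $S_q(X)$ that is concentrated on a compact set. Any such compact set is called a \textit{carrier} of $\mu$. These chains form a vector space $\mcc_q(X)$, normed by the total variation $\|\mu\|$. The boundary $\partial\mu$ is the alternating sum of the push-forwards of $\mu$ under the maps $\sigma\mapsto\sigma d^i$. The homology of $\mcc_{\ast}(X)$ is the \textit{measure homology} $\mch_{\ast}(X)$. The \textit{reduced complex} $\wt{\mcc}_{\ast}(X)$ is obtained by replacing $\mcc_0(X)$ with the subspace of those $\mu$ for which $\mu(X)=0$.
\end{definition}

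Note that $\|\partial\mu\|\leq (q+1)\|\mu\|$. For $A\subseteq X$, we identify $\mcc_q(A)$ with the chains in $X$ that have a carrier contained in $S_q(A)$. Every chain lies in $\mcc_q(K)$ for some compact $K\subseteq X$, so $\mch_q(X)=\varinjlim_K\mch_q(K)$. We regard finite singular chains as finitely supported measures.

\begin{lemma}\label{sumlemma}
Let $K\subseteq X$ be compact and let $\mu_1,\mu_2,\ldots\in\mcc_q(X)$ satisfy $\sum_i\|\mu_i\|<\infty$. Suppose $\mu_i$ has a carrier $D_i$ each of whose simplices lies in a ball $B(x,\epsilon_i)$ with $x\in K$, where $\epsilon_i\to 0$. Then $\sum_i\mu_i$ converges in norm to a measure chain, and the closure of $\bigcup_iD_i$ is a carrier of the sum.
\end{lemma}

\begin{proof}
Finite signed Borel measures form a Banach space, and the sum is concentrated on $\bigcup_iD_i$. The constant simplices at points of $K$ form a compact subset of $S_q(X)$, and $D_i$ lies within distance $\epsilon_i$ of it. By \eqref{compactfact}, the closure of $\bigcup_iD_i$ is compact.
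\end{proof}

\begin{definition}
A function $f:Y\to Z$ is \textit{tame} if, for every compact $K\subseteq Y$, the restriction $f|_K$ is Borel measurable and $f(K)$ is contained in a compact subset of $Z$.
\end{definition}

Continuous maps are tame. So are composites of tame functions, and functions into a finite product whose coordinates are tame. A tame function with values in a closed subspace is tame as a function into that subspace. If $f$ is tame and $\mu$ is concentrated on a compact set, then the push-forward $f_{\ast}\mu$ is defined, is concentrated on a compact set, and satisfies $\|f_{\ast}\mu\|\leq\|\mu\|$.

The next lemma is in the spirit of Michael's compact-valued selections \cite{Michael} and of the Borel sections in \cite{Loh}. Its proof needs no completeness assumption.

\begin{lemma}\label{pathlemma}
Let $Y$ be path connected and locally path connected, and let $y_0\in Y$. There is a tame function $s:Y\to\Map(I,Y)$ such that $s(y)$ is a path from $y_0$ to $y$.
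\end{lemma}

\begin{proof}
For $m\geq 1$, choose a locally finite open cover $\scro_m$ of $Y$ that refines the cover by path-connected open sets of diameter less than $1/m$. For each $O\in\scro_m$, fix such a path-connected set containing $O$, and fix a point of that set. Well-order $\scro_m$ and let $O_m(y)$ be the first member containing $y$. Let $W_m(y)$ and $w_m(y)$ be the set and the point fixed for $O_m(y)$. Put $O_0(y)=W_0(y)=Y$ and $w_0(y)=y_0$. On a compact set, $O_m$ takes finitely many values, each on a Borel set.

The set $W_m(y)\cup W_{m+1}(y)$ is path connected. Choose a path $\gamma_m(y)$ in it from $w_m(y)$ to $w_{m+1}(y)$, depending only on the pair $(O_m(y),O_{m+1}(y))$. For $m\geq 1$, this path lies in $B(y,1/m)$. Hence we obtain a path $s(y)$ by traversing $\gamma_m(y)$ on $\left[\frac{m}{m+1},\frac{m+1}{m+2}\right]$ for each $m\geq 0$ and setting $s(y)(1)=y$.

Let $s_m(y)$ be the path that agrees with $s(y)$ up to time $\frac{m}{m+1}$ and is constant afterward. Then $d(s_m(y),s(y))\leq 2/m$. If $K\subseteq Y$ is compact, then $s_m|_K$ takes finitely many values, each on a Borel set. Therefore, $s|_K$ is Borel and $s(K)$ is totally bounded. For each $m$, only finitely many paths $\gamma_m(y)$ occur with $y\in K$. By \eqref{compactfact}, all paths in $s(K)$ lie in one compact set $L\subseteq Y$. Since $\Map(I,L)$ is complete, $s(K)$ has compact closure.
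\end{proof}

For the rest of this section, $X$ is $LC^1$. In particular, $X$ is locally path connected.

\begin{definition}
For non-empty open sets $V,U\subseteq X$, we write $V\prec U$ if there is a path-connected open set $W$ such that $V\subseteq W\subseteq U$ and every loop in $W$ is null-homotopic in $U$.
\end{definition}

The relation $V\prec U$ persists if $V$ is made smaller or $U$ is made larger.

\begin{lemma}\label{uniformlemma}
\begin{enumerate}
\item For every compact $K\subseteq X$ and $\epsilon>0$, there is $\delta\in(0,\epsilon]$ such that $B(x,\delta)\prec B(x,\epsilon)$ for all $x\in K$.
\item For every open $U\subseteq X$, the space $\Map(S^1,U)$ is locally path connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $y\in K$ has an open neighborhood $V_y\prec B(y,\epsilon/2)$. Choose $\delta$ so that every ball $B(x,\delta)$ with $x\in K$ lies in some $V_y$. For such $x$ and $y$, we have $B(y,\epsilon/2)\subseteq B(x,\epsilon)$.

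(2) Let $\gamma$ be a loop in $U$ with image $K$, and let $\epsilon>0$ be so small that the $\epsilon$-neighborhood of $K$ lies in $U$. Use (1) to choose $\delta$ for $\epsilon$, and then $\eta$ for $\delta/2$. Divide $S^1$ into arcs whose images under $\gamma$ have diameter less than $\delta/2$. Suppose $d(\gamma,\gamma')<\eta$. At each division point $t$, join $\gamma(t)$ to $\gamma'(t)$ by a path in $B(\gamma(t),\delta/2)$. For an arc $J$ with endpoint $t$, we have now mapped $\partial(J\times I)$ into $B(\gamma(t),\delta)$. This map extends to a map of $J\times I$ into $B(\gamma(t),\epsilon)$. Thus $\gamma'$ is joined to $\gamma$ by a path of loops in $U$ that stays within $2\epsilon$ of $\gamma$. It follows that path components of open subsets of $\Map(S^1,U)$ are open.
\end{proof}

Let $M_q$ be the union of $\Delta^q$ and the cone, with vertex $v$, over the $1$-skeleton of $\Delta^q$. Thus $M_0$ is an edge and $M_1$ is a triangle. Every $M_q$ is simply connected, since its $1$-skeleton lies in the cone. The face inclusions extend to simplicial maps $d^i:M_{q-1}\to M_q$ that fix $v$ and satisfy the usual identities.

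\begin{lemma}\label{extensionlemma}
If $V\prec U$, then there are a point $x_0\in U$ and tame functions $S_q(V)\to\Map(M_q,U)$, $\sigma\mapsto\widehat{\sigma}$, for $q\geq 0$, such that $\widehat{\sigma}|_{\Delta^q}=\sigma$, $\widehat{\sigma}(v)=x_0$, and $\widehat{\sigma d^i}=\widehat{\sigma}d^i$.
\end{lemma}

\begin{proof}
Let $W$ be as in the definition of $\prec$ and pick $x_0\in W$. For $q=0$, apply Lemma \ref{pathlemma} to $W$. For $q=1$, the simplex $\sigma$ and the paths chosen for its two endpoints form a loop $\partial M_1\to W$, which depends tamely on $\sigma$. This loop lies in the path component $Y$ of $\Map(\partial M_1,U)$ that contains the constant loop at $x_0$. By Lemma \ref{uniformlemma}, $Y$ is closed and locally path connected. Lemma \ref{pathlemma}, applied to $Y$, tamely assigns to our loop a homotopy starting from the constant loop. Regarding $M_1$ as a cone over $\partial M_1$, we obtain $\widehat{\sigma}$.

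For $q\geq 2$, let $\widehat{\sigma}$ be $\sigma$ on $\Delta^q$, and on the cone over each edge let it be the extension already chosen for that edge of $\sigma$. These finitely many maps depend tamely on $\sigma$ and agree on overlaps. Gluing is continuous on the closed set of compatible tuples, so $\widehat{\sigma}$ depends tamely on $\sigma$. The required identities hold by construction.
\end{proof}

An \textit{$\ell^1$-chain} is a countable linear combination of singular simplices with absolutely summable coefficients. No compactness is required of it. We write $H^{\ast}_b$ for bounded cohomology. We use the following known result.

\begin{theorem}[\cite{Gromov,Ivanov} and {\cite[\S2]{MM}}]\label{gromovtheorem}
If $M$ is a simply connected finite polyhedron, then $H^q_b(M)=0$ for all $q\geq 1$. Consequently, every $\ell^1$-cycle of positive degree in $M$ is the boundary of an $\ell^1$-chain.
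\end{theorem}

The next lemma is our replacement for the rearrangement of cubes. It is proved by the method of acyclic models, so all choices that affect the norm are made in the domains $M_q$.

\begin{lemma}[Mass shrinking]\label{shrinkinglemma}
There are universal constants $\kappa_0,\kappa_1,\dots$ with the following property. If $V\prec U$ and $\epsilon>0$, then there are linear maps $h:\wt{\mcc}_q(V)\to\wt{\mcc}_{q+1}(U)$, $q\geq 0$, such that for all $\mu\in\wt{\mcc}_q(V)$,
\[\|h\mu\|\leq\kappa_q\|\mu\|\qquad\text{and}\qquad\|\mu-\partial h\mu-h\partial\mu\|\leq\epsilon\|\mu\|.\]
\end{lemma}

\begin{proof}
Let $e_q$ be the inclusion $\Delta^q\to M_q$, viewed as a singular simplex. For a chain $c$ in $M_{q-1}$, write $\Delta c=\sum_i(-1)^id^i_{\ast}c$, which is a chain in $M_q$. Then $\Delta$ commutes with $\partial$, and we have $\Delta\Delta=0$, $\Delta e_{q-1}=\partial e_q$, and $\Delta v=0$ for the vertex $v$ of $M_0$. We choose $\ell^1$-chains $b_q$ of degree $q+1$ in $M_q$ with
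\[\partial b_0=e_0-v,\qquad \partial b_q=e_q-\Delta b_{q-1}\quad (q\geq 1).\]
For $b_0$, take the edge $M_0$. Once $b_0,\dots,b_{q-1}$ are chosen, the identities above show that $e_q-\Delta b_{q-1}$ is a cycle, and Theorem \ref{gromovtheorem} provides $b_q$. Set $\kappa_q=\|b_q\|$.

Given $\epsilon$, let $b'_0=b_0$ and let $b'_q$ be a finite partial sum of $b_q$ with $\|b_q-b'_q\|\leq\frac{\epsilon}{2(q+2)}$. For $q\geq 1$, the finite chain
\[t_q=e_q-\partial b'_q-\Delta b'_{q-1}=\partial(b_q-b'_q)+\Delta(b_{q-1}-b'_{q-1})\]
has norm at most $\epsilon$.

Fix extensions $\sigma\mapsto\widehat\sigma$ as in Lemma \ref{extensionlemma}. For $\mu\in\mcc_q(V)$ and a singular simplex $\tau$ of $M_q$, let $\mu\cdot\tau$ be the push-forward of $\mu$ under the tame function $\sigma\mapsto\widehat{\sigma}\tau$. Extend linearly to define $\mu\cdot c\in\mcc_{\ast}(U)$ for finite chains $c$ in $M_q$. Then $\|\mu\cdot c\|\leq\|\mu\|\|c\|$ and
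\[\mu\cdot e_q=\mu,\qquad\partial(\mu\cdot c)=\mu\cdot\partial c,\qquad(\partial\mu)\cdot c'=\mu\cdot\Delta c'\]
for finite chains $c$ in $M_q$ and $c'$ in $M_{q-1}$. Define $h\mu=\mu\cdot b'_q$. For $q\geq 1$, we get $\mu-\partial h\mu-h\partial\mu=\mu\cdot t_q$. For $q=0$, the chain $\mu-\partial h\mu=\mu\cdot v$ is the point mass of weight $\mu(V)=0$ at $x_0$.
\end{proof}

\section{The Finite Case}\label{sectionfinite}

In this section, a \textit{family} is a finite indexed collection $\scru=(U_a)_{a\in A}$ of open subsets of a space, and $|\scru|$ is its union. For a tuple $\alpha=(a_0,\dots,a_p)$, with repetitions allowed, put $U_{\alpha}=U_{a_0}\cap\dots\cap U_{a_p}$, and let $\alpha_{(i)}$ be the tuple with $a_i$ omitted. The tuples with $U_{\alpha}\neq\emptyset$ are a basis of the ordered chain complex $C(\scru)$ of the nerve. Its homology $H_{\ast}(\scru)$ is finite dimensional. We compare it with measure homology by means of the usual Mayer-Vietoris double complex.

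\begin{definition}
Let $T(\scru)$ be the total complex of $T_{p,q}=\bigoplus_{\alpha=(a_0,\dots,a_p)}\mcc_q(U_{\alpha})$. We write $\alpha\otimes\mu$ for the chain $\mu$ in the summand indexed by $\alpha$. The differential is $D=D'+D''$, where
\[D'(\alpha\otimes\mu)=\sum_{i=0}^p(-1)^i\alpha_{(i)}\otimes\mu,\qquad D''(\alpha\otimes\mu)=(-1)^p\alpha\otimes\partial\mu,\]
and $D'=0$ for $p=0$. The norm of an element is the sum of the norms of its coordinates. There are two chain maps:
\begin{enumerate}
\item $e:T(\scru)\to\mcc(|\scru|)$ sends $\alpha\otimes\mu$ to $\mu$ if $p=0$, and to $0$ otherwise.
\item $m:T(\scru)\to C(\scru)$ sends $\alpha\otimes\mu$ to $\mu(U_{\alpha})\alpha$ if $q=0$, and to $0$ otherwise.
\end{enumerate}
The map $m$ is surjective. Its kernel is $F(\scru)=\bigoplus_{\alpha}\wt{\mcc}_{\ast}(U_{\alpha})$.
\end{definition}

In each total degree, $D$ is bounded by a constant that depends only on the degree.

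\begin{lemma}\label{mvlemma}
The map $e$ induces an isomorphism on homology.
\end{lemma}

\begin{proof}
Let $\mcc^{\scru}_q$ consist of the chains having a carrier in $\bigcup_aS_q(U_a)$. These form a subcomplex of $\mcc(|\scru|)$. Fix $q$ and choose a partition of unity $(\phi_a)$ on $\bigcup_aS_q(U_a)$ such that the closed support of $\phi_a$ lies in the open set $S_q(U_a)$. If $\mu\in\mcc_q(U_{\alpha})$, then $\phi_a\mu\in\mcc_q(U_a\cap U_{\alpha})$. The formula $\alpha\otimes\mu\mapsto\sum_a(a,\alpha)\otimes\phi_a\mu$, in which $\alpha$ is the empty tuple for $\mu\in\mcc_q^{\scru}$, therefore defines a contraction of the row
\[\cdots\to T_{1,q}\to T_{0,q}\to\mcc^{\scru}_q\to 0.\]
Hence $e:T(\scru)\to\mcc^{\scru}$ is an isomorphism on homology.

It remains to compare $\mcc^{\scru}$ with $\mcc(|\scru|)$, as in the proof of excision \cite{Hansen,Zastrow}. Barycentric subdivision $\mathrm{Sd}$ and its standard homotopy to the identity are finite linear combinations of precompositions with affine maps. Thus they act on $\mcc(|\scru|)$ and preserve $\mcc^{\scru}$. A carrier of $\mu\in\mcc(|\scru|)$ is equicontinuous and its simplices lie in a compact subset of $|\scru|$, so $\mathrm{Sd}^r\mu\in\mcc^{\scru}$ for large $r$. Every cycle is therefore homologous to a cycle of $\mcc^{\scru}$. If $z\in\mcc^{\scru}$ and $z=\partial c$, then $z$ is homologous in $\mcc^{\scru}$ to $\partial\,\mathrm{Sd}^rc$, which bounds in $\mcc^{\scru}$ for large $r$.
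\end{proof}

Define $\psi_{\scru}=m_{\ast}e_{\ast}^{-1}:\mch_q(|\scru|)\to H_q(\scru)$. Suppose $\scrv=(V_b)_{b\in B}$ is another family, $f:|\scrv|\to|\scru|$ is a map, and $\pi:B\to A$ satisfies $f(V_b)\subseteq U_{\pi b}$ for all $b$. Then $\beta\otimes\mu\mapsto\pi\beta\otimes f_{\ast}\mu$ is a chain map of norm at most $1$ that is compatible with $e$ and $m$. Hence
\begin{equation}\label{naturality}
\psi_{\scru}\circ f_{\ast}=\pi_{\ast}\circ\psi_{\scrv}.
\end{equation}
When $f$ is an inclusion, we call $\pi$ a \textit{projection} and denote the induced chain maps by $\pi$ as well.

For compact $K$, the maps $\psi_{\scru}$, taken over the finite open covers of $K$, define a homomorphism $\Psi:\mch_q(K)\to\check{H}_q(K)$. It is natural by \eqref{naturality}. Passing to the direct limit over compact subsets gives $\Psi:\mch_q(X)\to\check{H}^c_q(X)$ for every metrizable $X$.

\begin{definition}
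Let $\scru$ and $\scrv$ be families in an $LC^1$ space $X$. A projection $\pi$ from $\scrv$ to $\scru$ is \textit{strong} if $\overline{V_b}\subseteq U_{\pi b}$ for all $b$, and $V_{\beta}\prec U_{\pi\beta}$ whenever $V_{\beta}\neq\emptyset$.
\end{definition}

A composite of strong projections is strong. The second part of the next lemma is a version of the uniform boundary condition of Matsumoto and Morita \cite{MM}.

\begin{lemma}\label{finitelemma}
For each $n\geq 0$, there is a constant $B_n$ with the following property. Let $\rho:F(\scrv)\to F(\scru)$ be induced by a composite of at least $n+2$ strong projections, let $z$ be an $n$-cycle of $F(\scrv)$, and let $\eta>0$.
\begin{enumerate}
\item The cycle $\rho z$ is homologous in $F(\scru)$ to a cycle of norm at most $\eta$.
\item If $z$ is a boundary in $F(\scrv)$, then $\rho z=Dc$ for some $c\in F(\scru)$ with $\|c\|\leq B_n\|z\|+\eta$.
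\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\epsilon\leq 1$. First consider one strong projection $\pi$. For each tuple $\beta=(b_0,\dots,b_p)$ with $V_\beta\neq\emptyset$, let $h_{\beta}$ be the map given by Lemma \ref{shrinkinglemma} for $V_{\beta}\prec U_{\pi\beta}$ and $\epsilon$. Put $H(\beta\otimes\mu)=(-1)^p\pi\beta\otimes h_{\beta}\mu$. The chain map $G=\pi-DH-HD$ can be written as $G=E+L$, where
\[E(\beta\otimes\mu)=\pi\beta\otimes(\mu-\partial h_{\beta}\mu-h_{\beta}\partial\mu),\qquad L=-(D'H+HD').\]
The map $E$ preserves $p$ and has norm at most $\epsilon$. The map $L$ lowers $p$ by one. In each total degree, the norms of $H$, $L$, and $G$ are bounded by constants that depend only on the degree.

Now write $\rho=\pi_1\cdots\pi_r$ with $r=n+2$ and each $\pi_k$ strong. Form $H_k$ and $G_k=E_k+L_k$ as above, and set
\[\mathbf{G}=G_1\cdots G_r,\qquad\mathbf{H}=\sum_{k=1}^r\pi_1\cdots\pi_{k-1}H_kG_{k+1}\cdots G_r.\]
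Then $\rho-\mathbf{G}=D\mathbf{H}+\mathbf{H}D$. In degree $n$, the norm of $\mathbf{H}$ is at most a constant $B_n$ depending only on $n$. In degrees at most $n+1$, we have $p<r$, so $L_1\cdots L_r=0$. Every other term in the expansion of $\mathbf{G}$ contains a factor $E_k$. Thus $\|\mathbf{G}\|\leq B'_n\epsilon$ in these degrees, where $B'_n$ depends only on $n$.

For a cycle $z$, we have $\rho z=\mathbf{G}z+D\mathbf{H}z$. If $z=Dy$, then $\rho z=D(\mathbf{G}y+\mathbf{H}z)$. Both statements follow by taking $\epsilon$ small enough, depending on $\|z\|$ in (1) and on $\|y\|$ in (2).
\end{proof}

\begin{remark}\label{compactremark}
One might hope to use the chains $b_q$ in Lemma \ref{shrinkinglemma} without truncating them, and so obtain an exact contraction. The resulting measures would have finite total variation but need not have compact carriers. Indeed, $S^2\prec S^2$ and $\mch_2(S^2)\neq 0$, so no exact contraction exists. One can go on reducing mass forever only if the simplices shrink at the same time.
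\end{remark}

\section{The Infinite Case}\label{sectioninfinite}

Throughout this section, $X$ is $LC^1$ and $K\subseteq X$ is compact and non-empty.

\begin{definition}
A family $\scru$ of non-empty open subsets of $X$ is \textit{adapted to $K$} if it covers $K$ and every non-empty $U_{\alpha}$ meets $K$.
\end{definition}

If $\scru$ is adapted to $K$ and $K\subseteq L\subseteq X$, then $\scru$ and its restriction $\scru|_L=(U_a\cap L)_a$ have the same nerve.

\begin{lemma}\label{towerlemma}
There are families $\scru_1,\scru_2,\dots$ adapted to $K$, and projections $\rho_j$ from $\scru_{j+1}$ to $\scru_j$, such that $\scru_j$ has mesh less than $1/j$ and $\rho_j$ is a composite of $j$ strong projections.
\end{lemma}

\begin{proof}
First, there are adapted families of mesh less than any given $\epsilon>0$. Cover $K$ by finitely many non-empty relatively open sets $G_a$ of diameter less than $\epsilon/3$, and put
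\[U_a=\{x\in X\mid d(x,K)<\min(\epsilon/3,\,d(x,K\backslash G_a))\},\]
where $d(x,\emptyset)=\infty$. Then $U_a\cap K=G_a$. If $x\in U_a$, then every point of $K$ nearest to $x$ lies in $G_a$. Hence $(U_a)$ is adapted and has mesh less than $\epsilon$.

It now suffices to show that, for an adapted family $\scru$, every adapted family $\scrv$ of sufficiently small mesh has a strong projection to $\scru$. Choose $\lambda>0$ so that every ball $B(x,\lambda)$ with $x\in K$ lies in a member of $\scru$. By Lemma \ref{uniformlemma}, there is $\delta\leq\lambda/2$ such that $B(x,\delta)\prec B(x,\lambda/2)$ for all $x\in K$. Suppose $\scrv$ has mesh less than $\delta$. For each $b$, pick $x_b\in V_b\cap K$ and an index $\pi b$ with $B(x_b,\lambda)\subseteq U_{\pi b}$. Then $\overline{V_b}\subseteq U_{\pi b}$. If $V_{\beta}\neq\emptyset$, pick $x\in V_{\beta}\cap K$. For each entry $b$ of $\beta$, we have $B(x,\lambda/2)\subseteq B(x_b,\lambda)$. Thus $V_{\beta}\subseteq B(x,\delta)\prec B(x,\lambda/2)\subseteq U_{\pi\beta}$.
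\end{proof}

Fix such a sequence and write $F_j=F(\scru_j)$ and $O_j=|\scru_j|$. For $i\geq j$, let $\rho_{ji}:F_i\to F_j$ be the composite of the projections. The covers $\scru_j|_K$ are cofinal among the open covers of $K$, so $\check{H}_q(K)=\varprojlim_jH_q(\scru_j)$.

\begin{lemma}\label{convergencelemma}
Suppose the elements $a_i\in F_i$, $i\geq j$, all have the same degree and $\sum_i\|a_i\|<\infty$. Then $\sum_{i\geq j}\rho_{ji}a_i$ converges in norm to an element of $F_j$.
\end{lemma}

\begin{proof}
Only finitely many tuples $\alpha$ of $\scru_j$ are involved, so we may fix one. For $i>j$, let $\mu_i$ be the $\alpha$-coordinate of $\rho_{ji}a_i$. It has a carrier $D_i$ consisting of simplices that lie in sets $U_{\beta}$, where $\beta$ is a tuple of $\scru_i$ projecting to $\alpha$. Each such $U_{\beta}$ meets $K$ and has diameter less than $1/i$. By Lemma \ref{sumlemma}, $\sum_{i>j}\mu_i$ converges to a chain carried by the closure of $\bigcup_{i>j}D_i$.

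Let $Z$ be the union of the closures of the sets $U_{\gamma}$, where $\gamma$ runs over the tuples of $\scru_{j+1}$ projecting to $\alpha$. All simplices of all $D_i$ lie in the closed set $Z$, and $Z\subseteq U_{\alpha}$ because $\rho_j$ is strong. Hence the sum belongs to $\mcc(U_{\alpha})$. In degree zero, the condition $\mu(U_{\alpha})=0$ passes to norm limits.
\end{proof}

For an inverse sequence $(A_j,\rho_j)$ of vector spaces or chain complexes, let $\theta$ be the endomorphism of $\prod_jA_j$ given by $\theta(a)_j=a_j-\rho_ja_{j+1}$. Its kernel is $\varprojlim A_j$ and its cokernel is $\varprojlim^1A_j$. The following lemma is the analogue for chains of the gluing in \cite[Lemma 4.6]{Brazas}.

\begin{lemma}\label{telescopelemma}
For every $n\geq 0$, we have $\varprojlim_jH_n(F_j)=0$ and $\varprojlim^1_jH_n(F_j)=0$.
\end{lemma}

\begin{proof}
Deleting finitely many terms changes neither group. We therefore consider only indices $j\geq n+2$, so that Lemma \ref{finitelemma} applies to every $\rho_j$. Since $D$ and $\rho_j$ are bounded, they commute with the sums in Lemma \ref{convergencelemma}.

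Let $x=(x_j)\in\prod_jH_n(F_j)$. By Lemma \ref{finitelemma}(1), the class $\rho_jx_{j+1}$ is represented by a cycle $z_j$ with $\|z_j\|\leq 2^{-j}$. The sums $w_j=\sum_{i\geq j}\rho_{ji}z_i$ are cycles in $F_j$, and $w_j-\rho_jw_{j+1}=z_j$. Thus $w=([w_j])_j$ satisfies $\theta(w)=x-\theta(x)$. So $x=\theta(w+x)$, and $\varprojlim^1$ vanishes.

Now suppose $\theta(x)=0$, so that $z_j$ represents $x_j$. Then $y_j=\rho_jz_{j+1}$ also represents $x_j$. The cycle $z_{j+1}-\rho_{j+1}z_{j+2}$ is a boundary in $F_{j+1}$ and has norm at most $2^{-j}$. By Lemma \ref{finitelemma}(2), there is $c_j\in F_j$ with
\[Dc_j=y_j-\rho_jy_{j+1}\qquad\text{and}\qquad\|c_j\|\leq(B_n+1)2^{-j}.\]
By Lemma \ref{convergencelemma}, we may glue these homologies into one chain $\sum_{i\geq j}\rho_{ji}c_i\in F_j$. Its boundary is the telescoping sum
\[\sum_{i\geq j}\left(\rho_{ji}y_i-\rho_{j,i+1}y_{i+1}\right)=y_j,\]
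where we have used $\|y_i\|\to 0$. Hence $x_j=0$ for all $j$.
\end{proof}

\begin{corollary}\label{tautcor}
The maps $\psi_{\scru_j}$ induce an isomorphism $\varprojlim_j\mch_q(O_j)\to\check{H}_q(K)$.
\end{corollary}

\begin{proof}
For an inverse sequence of chain complexes, let $\holim A_j$ be the mapping cone of $\theta$, shifted down by one degree. This construction preserves short exact sequences. The long exact sequence of the cone gives natural exact sequences
\[0\to{\varprojlim}^1H_{q+1}(A_j)\to H_q(\holim A_j)\to\varprojlim H_q(A_j)\to 0.\]
By Lemma \ref{telescopelemma}, $\holim F_j$ is acyclic. Therefore, $m$ induces an isomorphism $H_q(\holim T(\scru_j))\cong H_q(\holim C(\scru_j))$. The latter group is $\varprojlim H_q(\scru_j)=\check{H}_q(K)$, since $\varprojlim^1$ vanishes on sequences of finite-dimensional vector spaces. Using Lemma \ref{mvlemma}, we see that the composite
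\[H_q(\holim T(\scru_j))\to\varprojlim\mch_q(O_j)\to\check{H}_q(K)\]
is bijective. The first map is surjective, so the second is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
If $X$ is compact, apply Corollary \ref{tautcor} with $K=X$, in which case $O_j=X$ for all $j$. For general $X$, we argue as follows.

\textbf{Injectivity:} Suppose $x\in\mch_q(X)$ and $\Psi x=0$. There is a compact set $K$ and a class $x_K\in\mch_q(K)$ that maps to $x$ and satisfies $\Psi x_K=0$ in $\check{H}_q(K)$. The images $x_j\in\mch_q(O_j)$ of $x_K$ form an element of $\varprojlim\mch_q(O_j)$. By \eqref{naturality}, this element maps to $\Psi x_K=0$. Corollary \ref{tautcor} gives $x_1=0$, and so $x=0$.

\textbf{Surjectivity:} Let $K$ be compact and $\xi=(\xi_j)\in\check{H}_q(K)$. By Corollary \ref{tautcor}, there are cycles $z_j\in\mcc_q(O_j)$ and chains $c_j\in\mcc_{q+1}(O_j)$ with $\psi_{\scru_j}[z_j]=\xi_j$ and $\partial c_j=z_j-z_{j+1}$. Choose a compact set $L_j\subseteq O_j$ such that $z_j$ and $c_j$ are chains in $L_j$. Since $O_j$ lies within distance $1/j$ of $K$, the set $L=K\cup\bigcup_jL_j$ is compact by \eqref{compactfact}. All of the $z_j$ represent the same class $x\in\mch_q(L)$. We claim that $\Psi x$ is the image of $\xi$ in $\check{H}_q(L)$.

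Let $\scrw$ be a finite open cover of $L$. For large $j$, there is a projection $\pi$ from $\scru_j|_L$ to $\scrw$. The families $\scru_j|_K$, $\scru_j|_L$, and $\scru_j$ have the same nerve, and $z_j$ is a cycle in $O_j\cap L$. Applying \eqref{naturality} to $O_j\cap L\subseteq O_j$ gives $\psi_{\scru_j|_L}[z_j]=\xi_j$. Applying it to $O_j\cap L\subseteq L$ then gives $\psi_{\scrw}x=\pi_{\ast}\xi_j$. This is the $\scrw$-coordinate of the image of $\xi$, which proves the claim.
\end{proof}

\section{The Non-Locally Simply Connected Case}\label{sectionwild}

Given finite connected based polyhedra $P_1,P_2,\dots$, the \textit{shrinking wedge} $\wt{\bigvee}_kP_k$ is the subspace of $\prod_kP_k$ consisting of the points with at most one coordinate different from the basepoint. It is a Peano continuum, and it is the inverse limit of the finite wedges $P_1\vee\dots\vee P_N$ under the collapsing retractions. Let $r_k$ be the retraction onto $P_k$ that collapses all other summands. The earring $\bbh_n$ is the shrinking wedge of a sequence of $n$-spheres. By grouping circles in pairs, we regard $\bbh_1$ as the shrinking wedge of figure-eights $P_k$, with generating loops $a_k,b_k$.

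To produce a class in the kernel of $\iota$, we telescope a Fibonacci recursion along its contracting direction.

\begin{proof}[Proof of Theorem \ref{earringtheorem}(1)]
Let $c_k$ be the commutator loop $a_k\cdot b_k\cdot a_k^{-1}\cdot b_k^{-1}$. There are loops $w_k$ in $\bigcup_{i\geq k}P_i$ such that, for all $k\geq 1$,
\[w_k=c_k\cdot w_{k+1}\cdot w_{k+2},\]
where each factor occupies one third of $I$. To construct them, let $w_k^N$ be constant for $k>N$ and define $w^N_k$ for $k\leq N$ by this recursion. For $N'\geq N$, the retraction onto $P_1\vee\dots\vee P_N$ carries $w^{N'}_k$ to $w^N_k$. So these loops define a loop $w_k$ in the inverse limit $\bbh_1$, and the recursion holds.

We view loops as singular $1$-cycles. In a wedge of four circles with generating loops $a,b,y,y'$, fix a finite $2$-chain $u$ whose boundary is
\[\left((a\cdot b\cdot a^{-1}\cdot b^{-1})\cdot y\cdot y'\right)-y-y'.\]
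Let $u_k$ be the image of $u$ under the map determined by $a_k,b_k,w_{k+1},w_{k+2}$. Then $u_k$ is a chain in $\bigcup_{i\geq k}P_i$ with $\|u_k\|\leq\|u\|$ and $\partial u_k=w_k-w_{k+1}-w_{k+2}$.

Put $t=(1-\sqrt{5})/2$, so that $|t|<1$ and $t(t-1)=1$. The cycles $z_k=w_k+(t-1)w_{k+1}$ satisfy $z_k-tz_{k+1}=\partial u_k$. By Lemma \ref{sumlemma}, with $K$ the wedge point, $\sum_kt^{k-1}u_k$ is a measure chain. Its boundary is
\[\sum_{k=1}^{\infty}\left(t^{k-1}z_k-t^kz_{k+1}\right)=z_1.\]
Hence $\iota[z_1]=0$.

Suppose that $[z_1]=0$ in $H_1(\bbh_1)=H_1(\bbh_1;\bbq)\otimes_{\bbq}\bbr$. Since $1$ and $t-1$ are linearly independent over $\bbq$, we get $[w_1]=0$ in $H_1(\bbh_1;\bbq)$. Thus, for some $\ell\geq 1$ and some $g$, the class of $w_1^{\ell}$ is a product of $g$ commutators in $\pi_1(\bbh_1)$. The recursion shows that $r_kw_1\simeq c_k^{f_k}$, where $f_1,f_2,f_3,\ldots=1,1,2,\dots$ are the Fibonacci numbers. Therefore, $[a,b]^{\ell f_k}$ is a product of $g$ commutators in the free group on $a,b$, for every $k$. This contradicts Culler's theorem \cite{Culler} that $[a,b]^r$, $r\geq 1$, has commutator length $\lfloor r/2\rfloor+1$.
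\end{proof}

We next show that bounded cohomology obstructs the injectivity of $\Psi$. For finite fillings, the following lemma is due to Matsumoto and Morita \cite{MM}. To treat measure fillings, we use L\"oh's result \cite[\S4.1]{Loh} that every bounded cohomology class of a connected locally finite CW-complex is represented by a cocycle that is a bounded Borel function on the space of simplices.

\begin{lemma}\label{fillinglemma}
Let $P$ be a finite connected polyhedron such that $H^{q+1}_b(P)\to H^{q+1}(P)$ is not injective. For all $\epsilon,R>0$, there is a finite $(q+1)$-chain $c$ in $P$ such that $\|\partial c\|\leq\epsilon$ and every measure chain $\nu$ in $P$ with $\partial\nu=\partial c$ has $\|\nu\|\geq R$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a bounded Borel cocycle representing a non-zero element of the kernel. Its integral vanishes on finite cycles and on measure boundaries. Since $\iota$ is onto for $P$ \cite{Hansen,Zastrow}, the integral vanishes on all measure cycles. Thus $\lambda(\partial\nu)=\int\varphi\,d\nu$ is a well-defined linear functional on measure boundaries.

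If $\lambda$ were bounded on the boundaries of finite chains, then the Hahn-Banach Theorem would give a bounded cochain with coboundary $\varphi$. So there is a finite chain $c$ with $\|\partial c\|\leq\epsilon$ and $\lambda(\partial c)\geq R\|\varphi\|_{\infty}$. If $\partial\nu=\partial c$, then $\|\varphi\|_{\infty}\|\nu\|\geq\lambda(\partial c)\geq R\|\varphi\|_{\infty}$.
\end{proof}

\begin{lemma}\label{wildlemma}
Let $X=\wt{\bigvee}_kP_k$ and $q\geq 1$. If $H^{q+1}_b(P_k)\to H^{q+1}(P_k)$ fails to be injective for infinitely many $k$, then $\Psi:\mch_q(X)\to\check{H}_q(X)$ is not injective.
\end{lemma}

\begin{proof}
For each of these $k$, let $c_k$ be given by Lemma \ref{fillinglemma} with $\epsilon=2^{-k}$ and $R=k$. For all other $k$, let $c_k=0$. By Lemma \ref{sumlemma}, $\mu=\sum_k\partial c_k$ is a measure cycle in $X$.

Let $r$ be the collapsing retraction onto a finite union $Q$ of summands. Then $r_{\ast}\mu$ differs from $\sum_{P_k\subseteq Q}\partial c_k$ by a $q$-cycle of norm at most $1$ in the one-point space. As $q\geq 1$, that cycle bounds a chain of norm at most $1$. In particular, $r_{\ast}\mu$ is a boundary. The naturality of $\Psi$ and the continuity of \v{C}ech homology \cite[Chapter X]{ES} give $\Psi[\mu]=0$.

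If $\mu=\partial\nu$, then taking $Q=P_k$ shows that $\partial c_k$ bounds a measure chain in $P_k$ of norm at most $\|\nu\|+1$. Then $k\leq\|\nu\|+1$ for infinitely many $k$, which is impossible.
\end{proof}

Below we use the fact that $H^{\ast}_b(P)\cong H^{\ast}_b(\pi_1(P))$ for a connected polyhedron $P$ \cite{Gromov,Ivanov}.

\begin{proof}[Proof of Theorem \ref{earringtheorem}(2)]
By a theorem of Soma \cite{Soma}, the free group of rank two has non-zero third bounded cohomology. A figure-eight has $H^3=0$, so Lemma \ref{wildlemma} gives $\mch_2(\bbh_1)\neq 0$. Since $\bbh_1$ is one dimensional, $\check{H}_2(\bbh_1)=0$, and $H_2(\bbh_1)=0$ by \cite{CurtisFort}.
\end{proof}

\begin{example}
For $q\geq 2$, let $Q_q$ be the $2$-skeleton of a triangulated closed oriented hyperbolic $(q+1)$-manifold. That manifold has positive simplicial volume \cite{Gromov,Thurston} and the same fundamental group as $Q_q$. Hence $H^{q+1}_b(Q_q)\neq 0$, while $H^{q+1}(Q_q)=0$. Let $X$ be a shrinking wedge in which every $Q_q$ occurs infinitely often. By Lemma \ref{wildlemma}, $X$ is a two-dimensional Peano continuum with $\mch_q(X)\neq 0$ for every $q\geq 2$.
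\end{example}

\section{Some consequences of Theorem \ref{maintheorem}}\label{sectionconsequences}

In contrast with the last example, measure homology respects dimension on $LC^1$ spaces.

\begin{corollary}\label{dimensioncor}
If $X$ is metrizable, $LC^1$, and of covering dimension at most $n$, then $\mch_q(X)=0$ for all $q>n$.
\end{corollary}

\begin{proof}
Every compact $K\subseteq X$ has dimension at most $n$, so $\check{H}_q(K)=0$ for $q>n$.
\end{proof}

\begin{corollary}\label{wedgecor}
Let $X=\wt{\bigvee}_kP_k$ be a shrinking wedge of finite connected polyhedra. Then $\Psi$ is an isomorphism in all degrees if and only if all but finitely many $P_k$ are simply connected. In that case, $\mch_q(X)\cong\prod_kH_q(P_k)$ for all $q\geq 1$.
\end{corollary}

\begin{proof}
Suppose all but finitely many $P_k$ are simply connected. The wedge point has arbitrarily small neighborhoods that deformation retract onto a tail $\wt{\bigvee}_{k\geq N}P_k$. For large $N$, this tail is simply connected \cite{EK}. At all other points, $X$ is locally contractible. Thus $X$ is $LC^1$ and Theorem \ref{maintheorem} applies. By continuity, $\check{H}_q(X)\cong\prod_kH_q(P_k)$ for $q\geq 1$.

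Otherwise, group the summands into finite wedges $P$, each of which contains at least three summands that are not simply connected. Then $\pi_1(P)$ is a free product of an infinite group and a non-trivial group. The second bounded cohomology of such a group is infinite dimensional \cite{Fujiwara}, whereas $H^2(P)$ is finite dimensional. By Lemma \ref{wildlemma}, $\Psi$ is not injective in degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{earringtheorem}(3)]
The groups $\mch_q(\bbh_n)$, $q\geq 1$, are given by Corollary \ref{wedgecor}. Barratt and Milnor \cite{BarrattMilnor} prove that $H_q(\bbh_n;\bbq)\neq 0$ for all $q>1$ with $q\equiv 1 \pmod{n-1}$. For each such $q>n$, the map $\iota$ therefore has non-zero domain and zero target.
\end{proof}

Thus $\iota$ can fail to be injective even for a simply connected Peano continuum in $\bbr^3$. For all $LC^1$ compacta, we can say exactly what its kernel is. We can also treat Berlanga's topology on $\mch_q(X)$ \cite{Berlanga}. This is the quotient of the weakest topology on cycles for which integration against each continuous function on $S_q(X)$ is continuous. Maps of compacta induce continuous homomorphisms. Berlanga asked whether the topology is Hausdorff. The answer is yes for CW-complexes \cite{Frigerio} and no for the Warsaw circle \cite{Przewocki}.

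\begin{corollary}
Let $X$ be a compact metrizable $LC^1$ space and let $q\geq 0$.
\begin{enumerate}
\item A class $x\in H_q(X)$ satisfies $\iota(x)=0$ if and only if $f_{\ast}x=0$ for every map $f$ from $X$ to a finite polyhedron.
\item Berlanga's topology on $\mch_q(X)$ is Hausdorff.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $X$ as the inverse limit of a sequence of finite polyhedra $Q_k$. By Theorem \ref{maintheorem}, the naturality of $\Psi$, and the continuity of \v{C}ech homology, the map $\mch_q(X)\to\prod_k\mch_q(Q_k)$ is injective. Statement (1) follows because $\iota$ is natural and is an isomorphism for finite polyhedra. Statement (2) follows because this map is continuous and its target is Hausdorff by \cite{Frigerio}.
\end{proof}

\begin{remark}
Section \ref{sectionwild} exhibits non-zero classes but does not determine the groups $\mch_q(\bbh_1)$. Its examples rely on small fundamental groups with non-trivial bounded cohomology. It is natural to ask whether Theorem \ref{maintheorem} extends to spaces such as the infinite torus, whose small fundamental groups are non-trivial but abelian. Our proof does not cover this case, since Lemma \ref{extensionlemma} requires small loops to bound small disks.
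\end{remark}

\begin{thebibliography}{99}

\bibitem{BarrattMilnor} M.G. Barratt, J. Milnor, \textit{An example of anomalous singular homology}, Proc. Amer. Math. Soc. 13 (1962), 293--297.

\bibitem{Berlanga} R. Berlanga, \textit{A topologised measure homology}, Glasgow Math. J. 50 (2008), 359--368.

\bibitem{Brazas} J. Brazas, \textit{The infinitary $n$-cube shuffle}, arXiv:2006.08738.

\bibitem{Culler} M. Culler, \textit{Using surfaces to solve equations in free groups}, Topology 20 (1981), 133--145.

\bibitem{CurtisFort} M.L. Curtis, M.K. Fort, Jr., \textit{Singular homology of one-dimensional spaces}, Ann. of Math. 69 (1959), 309--313.

\bibitem{EK} K. Eda, K. Kawamura, \textit{Homotopy and homology groups of the $n$-dimensional Hawaiian earring}, Fund. Math. 165 (2000), 17--28.

\bibitem{ES} S. Eilenberg, N. Steenrod, \textit{Foundations of Algebraic Topology}, Princeton University Press, 1952.

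\bibitem{Frigerio} R. Frigerio, \textit{A note on measure homology}, Glasgow Math. J. 56 (2014).

\bibitem{Fujiwara} K. Fujiwara, \textit{The second bounded cohomology of an amalgamated free product of groups}, Trans. Amer. Math. Soc. 352 (2000), 1113--1129.

\bibitem{Gromov} M. Gromov, \textit{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. 56 (1982), 5--99.

\bibitem{Hansen} S.K. Hansen, \textit{Measure homology}, Math. Scand. 83 (1998), 205--219.

\bibitem{Ivanov} N.V. Ivanov, \textit{Foundations of the theory of bounded cohomology}, J. Soviet Math. 37 (1987), 1090--1115.

\bibitem{KPZ} T. Kuessner, J. Przewocki, A. Zastrow, \textit{On measure homology of mildly wild spaces}, arXiv:2506.03368.

\bibitem{Loh} C. L\"oh, \textit{Measure homology and singular homology are isometrically isomorphic}, Math. Z. 253 (2006), 197--218.

\bibitem{Mardesic} S. Marde\v{s}i\'c, \textit{Comparison of singular and \v{C}ech homology in locally connected spaces}, Michigan Math. J. 6 (1959), 151--166.

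\bibitem{MM} S. Matsumoto, S. Morita, \textit{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. 94 (1985), 539--544.

\bibitem{Michael} E. Michael, \textit{A theorem on semi-continuous set-valued functions}, Duke Math. J. 26 (1959), 647--651.

\bibitem{Przewocki} J. Przewocki, \textit{Milnor-Thurston homology groups of the Warsaw Circle}, arXiv:1403.1478.

\bibitem{PZ} J. Przewocki, A. Zastrow, \textit{On the coincidence of zeroth Milnor-Thurston homology with singular homology}, arXiv:1403.3341.

\bibitem{Soma} T. Soma, \textit{Bounded cohomology and topologically tame Kleinian groups}, Duke Math. J. 88 (1997), 357--370.

\bibitem{Thurston} W.P. Thurston, \textit{The Geometry and Topology of Three-Manifolds}, Chapter 6, lecture notes, Princeton, 1978.

\bibitem{Zastrow} A. Zastrow, \textit{On the (non)-coincidence of Milnor-Thurston homology theory with singular homology theory}, Pacific J. Math. 186 (1998), 369--396.

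\end{thebibliography}

\end{document}
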